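\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{$C^0$ rigidity of flat metrics for scalar Riemannian invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Case, Lin and Yuan gave a condition on a scalar Riemannian invariant $L$ of weight $-2k$ under which metrics with $L\geq0$ that are $C^{2k}$-close to a flat metric are flat. We show that $C^0$-closeness suffices, uniformly over all closed flat manifolds, under a weaker condition which is generically necessary. We also find the sharp Sobolev threshold for such a theorem.
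\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A flat metric on a closed manifold cannot be deformed so as to increase its scalar curvature. Fischer and Marsden~\cite{FM} proved this for small deformations, and Schoen--Yau~\cite{SY} and Gromov--Lawson~\cite{GL} removed the smallness assumption. For invariants of higher order the known results are mostly perturbative. Lin and Yuan showed that a metric with nonnegative fourth-order $Q$-curvature is flat if it is $C^2$-close to a flat metric~\cite{LY1}, and obtained a $C^4$ analogue near strictly stable Ricci-flat metrics~\cite{LY2}. Case, Lin and Yuan~\cite{CLY} extended the flat case to invariants of every order. The purpose of this article is to show that their theorem needs no control on the derivatives of the metric.

Unless stated otherwise, manifolds are closed, connected and of a fixed dimension $n\geq3$. All metrics are smooth. An \emph{invariant of weight $-2k$} is a linear combination $L$ of complete contractions of tensors $\nabla^{j_1}\Rm\otimes\dots\otimes\nabla^{j_l}\Rm$ with $\sum(j_i+2)=2k$. It is a \emph{conformally variational invariant (CVI)} if it is the gradient of a functional within each conformal class. We call $L$ \emph{rigid} at a flat metric $g_0$, in a given topology, if all metrics with $L\geq0$ in some neighborhood of $g_0$ are flat.

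The rigidity theorem of Case, Lin and Yuan~\cite[Theorem~1.5]{CLY} assumes that, on every flat manifold,
\begin{equation}
\label{eqn:CLY}
 \int_M \left.\frac{\partial^2}{\partial\tau^2}\right|_{\tau=0}L_{g_0+\tau h}\,\dvol_{g_0}<0
 \quad\text{for all nonparallel divergence-free $h$.}
\end{equation}
Their proof gives rigidity in a $C^{2k}$-neighborhood whose size depends on $(M,g_0)$.

Our hypothesis involves three real numbers $a,b,c$ attached to $L$. Set $\mS(g)=\int_ML_g\dvol_g$. At a flat metric, if $h=h^{TT}+2ug_0+\mathcal L_\xi g_0$ with $h^{TT}$ trace-free and divergence-free, then
\begin{equation}
\label{eqn:abc}
 DL[h]=c(-\Delta)^ku,\qquad
 D^2\mS[h,h]=a\int_M|\nabla^kh^{TT}|^2+b\int_M|\nabla^ku|^2 .
\end{equation}
By Lemma~\ref{lem:abc}, condition~\eqref{eqn:CLY} says that $a<0$ and $b<2(n-1)c$. We assume only that
\begin{equation}
\label{eqn:hyp}
 a<0,\qquad\text{and either $c\neq0$ or $b<0$.}
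\end{equation}

To measure closeness to $g_0$, lift $g$ to the universal cover $\bR^n$ of $(M,g_0)$ and set
\[ [g]:=\sup_B\Bigl(\frac1{|B|}\int_B|g-g_B|^2\Bigr)^{1/2}, \]
where $B$ ranges over all balls and $g_B$ is the mean of $g$ on $B$. We consider metrics with
\begin{equation}
\label{eqn:class}
 \Lambda^{-1}g_0\leq g\leq\Lambda g_0,\qquad [g]\leq\eps .
\end{equation}
This holds with $\Lambda=2$ whenever $\|g-g_0\|_{C^0}\leq\eps\leq\frac12$. Since invariants of weight $-2$ are multiples of the scalar curvature, we take $k\geq2$.

\begin{thm}
\label{thm:main}
Let $L$ be an invariant of weight $-2k$, $k\geq2$, which satisfies~\eqref{eqn:hyp}, and let $\Lambda\geq1$. There are $\eps,\kappa>0$, depending only on $n$, $L$ and $\Lambda$, with the following property. If $(M^n,g_0)$ is flat and $g$ satisfies~\eqref{eqn:class}, then there is a positive $w\in C^\infty(M)$ such that
\begin{equation}
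\label{eqn:main}
 \int_M\bigl(L_g+\kappa|\nabla^{k-2}\Rm_g|^2\bigr)\,w\,\dvol_g\leq0,
\end{equation}
with equality only if $g$ is flat. If $b<0$, one can take $w=1$.

In particular, there is an $\eps=\eps(n,L)>0$ such that every metric with $L_g\geq0$ and $\|g-g_0\|_{C^0}\leq\eps$ is flat.
\end{thm}

Outside the two hyperplanes $a=0$ and $c=0$, the hypothesis is also necessary.

\begin{thm}
\label{thm:iff}
Let $L$ be an invariant of weight $-2k$, $k\geq2$, with $ac\neq0$, and let $(M^n,g_0)$ be flat. The following are equivalent:
\begin{enumerate}
\item $a<0$;
\item $L$ is rigid at $g_0$ in the $C^0$ topology;
\item $L$ is rigid at $g_0$ in the $C^\infty$ topology.
\end{enumerate}
\end{thm}

We do not classify the rigid invariants with $ac=0$. There the numbers $a,b,c$ do not always decide the question; see Remark~\ref{rk:degenerate}. The principal examples satisfying~\eqref{eqn:hyp} are Branson's $Q$-curvatures.

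\begin{cor}
\label{cor:Q}
If $4\leq2k\leq n$, then Theorem~\ref{thm:main} applies to $L=Q_{2k}$.
\end{cor}

In view of the scalar curvature, one might hope that~\eqref{eqn:CLY} implies global rigidity, or at least rigidity in $L^p$. Both are false, even for CVIs. The next result determines the Sobolev topologies in which~\eqref{eqn:CLY} implies rigidity.

\begin{thm}
\label{thm:sobolev}
Let $k\geq2$ and $l\geq0$ be integers and let $1\leq p<\infty$.
\begin{enumerate}
\item If $lp\geq n$, then every invariant of weight $-2k$ satisfying~\eqref{eqn:hyp} is rigid at every flat metric $g_0$ in the $W^{l,p}$ topology on $\{\Lambda^{-1}g_0\leq g\leq\Lambda g_0\}$, for each $\Lambda\geq1$.
\item If $n>2k$, there is a CVI $L$ of weight $-2k$ satisfying~\eqref{eqn:CLY} with the following property. Every flat $(M^n,g_0)$ carries metrics $g_r$ with $L_{g_r}>0$ and $\frac12g_0\leq g_r\leq2g_0$, such that $g_r\to g_0$ in $W^{l,p}$ as $r\to0$ whenever $lp<n$.
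\end{enumerate}
\end{thm}

The CVI in (2) is $Q_{2k}$ plus a pointwise conformal invariant. We do not claim (2) for $Q_{2k}$ itself.

Our last result concerns the almost Schur lemma. For a CVI $L$, let $S_0$ be the trace-free part of the tensor $S$ defined by $D\mS[h]=-\int\langle S-\frac12Lg,h\rangle\dvol$. Generalizing a theorem of De Lellis and Topping~\cite{DT}, Case, Lin and Yuan~\cite[Theorem~1.1]{CLY} showed that if $n>2k$ and $\Ric\geq0$, then
\[ \int_M(L-\overline L)^2\dvol\leq\beta_0\int_M|S_0|^2\dvol,\qquad\beta_0:=\frac{4n(n-1)}{(n-2k)^2}, \]
where $\overline L$ is the mean of $L$. Near a flat metric, an arbitrarily small loss in the constant allows us to drop both the curvature assumption and the mean.

\begin{thm}
\label{thm:schur}
Let $L$ be a CVI of weight $-2k$, $2\leq2k<n$, with $ac\neq0$. Given $\beta>\beta_0$ and $\Lambda\geq1$, there is an $\eps>0$ such that
\[ \int_ML^2\dvol_g\leq\beta\int_M|S_0|^2\dvol_g \]
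for every flat $(M^n,g_0)$ and every $g$ satisfying~\eqref{eqn:class}. For $\beta<\beta_0$ the inequality fails in every $C^\infty$-neighborhood of $g_0$.
\end{thm}

The proofs of rigidity in~\cite{CLY,FM,LY1} combine Ebin's slice theorem with a Taylor expansion. That argument does not apply under~\eqref{eqn:class}, which permits arbitrarily large curvature. We instead recover $\int Lw\dvol$ by integrating its derivative along the Ricci flow. The main step, Proposition~\ref{prop:key}, is a space-time interpolation inequality which shows that only the terms quadratic in curvature matter.

Bamler~\cite{Bamler} used the Ricci flow to study scalar curvature in the $C^0$ topology. His argument rests on the maximum principle, which has no counterpart for a general $L$. Our use of the flow as a nonlinear Littlewood--Paley decomposition is closer to Tao's caloric gauge~\cite{Tao}. The weight $w$ is a one-parameter version of the frozen volume element of~\cite{FM}.

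The rest of the article has five sections.

Section~\ref{sec:bg} discusses the numbers $a,b,c$ and a normal form for invariants.

Section~\ref{sec:flow} contains the estimates along the Ricci flow.

Section~\ref{sec:rigidity} proves Theorems~\ref{thm:main}, \ref{thm:iff} and~\ref{thm:sobolev}(1), and Section~\ref{sec:schur} proves Theorem~\ref{thm:schur}.

Section~\ref{sec:examples} treats examples, proving Corollary~\ref{cor:Q} and Theorem~\ref{thm:sobolev}(2).

\section{Scalar invariants at flat metrics}
\label{sec:bg}

We write $\Delta=\tr\nabla^2$ and $J=\frac{R}{2(n-1)}$. The Schouten tensor is $P=\frac1{n-2}(\Ric-Jg)$, the Cotton tensor is $Z_{ijl}=\nabla_iP_{jl}-\nabla_jP_{il}$, and the Weyl tensor is $W$. Trace-free, divergence-free symmetric two-tensors are called TT. On a flat manifold, every symmetric two-tensor has the form $h=h^{TT}+2ug_0+\mathcal L_\xi g_0$, and
\begin{equation}
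\label{eqn:lin}
\begin{gathered}
 DP[h]=-\frac{\Delta h^{TT}}{2(n-2)}-\nabla^2u,\qquad DJ[h]=-\Delta u,\\
 -2D\Ric[h]=\Delta h^{TT}+2(\Delta u)g_0+2(n-2)\nabla^2u .
\end{gathered}
\end{equation}
The first lemma rephrases computations from~\cite[Section~7]{CLY}.

\begin{lem}
\label{lem:abc}
Let $L$ be an invariant of weight $-2k$, $k\geq1$. Flat metrics are critical points of $\mS$, and there are unique numbers $a(L),b(L),c(L)$ such that~\eqref{eqn:abc} holds on all flat $n$-manifolds. Condition~\eqref{eqn:CLY} holds if and only if $a<0$ and $b<2(n-1)c$. If $L$ is a CVI, then $b=(n-2k)c$, so~\eqref{eqn:CLY} becomes $a<0<c$.
\end{lem}

\begin{proof}
By the Bianchi identities, $L=c(-\Delta)^{k-1}J$ modulo terms at least quadratic in curvature. This gives the formula for $DL$ and shows that $D\mS=0$. By diffeomorphism invariance, Lie derivatives lie in the kernel of $D^2\mS$. After integration by parts, $D^2\mS[h,h]$ is the integral of a universal combination of complete contractions of $\nabla^kh\otimes\nabla^kh$. For $h=h^{TT}+2ug_0$, only the two integrals in~\eqref{eqn:abc} survive.

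A divergence-free tensor can be written $h=h^{TT}+2ug_0-2\nabla^2v$ with $\Delta v=u-\overline u$. Then $\tr h=2(n-1)u+2\overline u$, and the integral in~\eqref{eqn:CLY} equals
\[ D^2\mS[h,h]-\int_MDL[h]\tr h=a\int_M|\nabla^kh^{TT}|^2+\bigl(b-2(n-1)c\bigr)\int_M|\nabla^ku|^2 . \]
Finally, a CVI satisfies $D\mS[2ug]=(n-2k)\int Lu\dvol$ at every metric~\cite[Section~2]{CLY}. Differentiating this at $g_0$ gives $b=(n-2k)c$.
\end{proof}

Linearizing the curvature and integrating by parts gives, for every $j\geq0$,
\begin{equation}
\label{eqn:table}
\begin{array}{c|cccc}
 & |\nabla^jZ|^2 & |\nabla^jJ|^2 & |\nabla^jP|^2 & |\nabla^j\Rm|^2\\ \hline
 a & (n-2)^{-2} & 0 & \frac12(n-2)^{-2} & 2\\
 b & 0 & 2 & 2 & 8(n-1)
\end{array}
\end{equation}

Write $I\equiv0$ if $I$ is the sum of an invariant at least cubic in curvature and the divergence of a natural one-form at least quadratic in curvature. In that case $a(I)=b(I)=c(I)=0$. The following reduction is familiar from the study of heat invariants~\cite{BGO}.

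\begin{lem}
\label{lem:normal}
If $I$ is an invariant of weight $-2m$, $m\geq3$, then
\[ I\equiv c(I)(-\Delta)^{m-1}J+(n-2)^2a(I)|\nabla^{m-3}Z|^2+\tfrac12b(I)|\nabla^{m-2}J|^2 . \]
\end{lem}

\begin{proof}
After subtracting the linear term, it suffices to treat a contraction with two curvature factors and $2m-4\geq2$ derivatives. Modulo $\equiv$, derivatives commute and can be moved between the factors with a change of sign.

Each derivative is paired with another derivative or with a curvature index. By the Bianchi identity, $\Delta\Rm$ and the divergence of $\Rm$ are expressed by derivatives of $\Ric$, up to quadratic terms. We may therefore assume that one factor is $\Ric$. At most two of the four indices of the other factor are paired with the indices of $\Ric$. The others are traced or paired with derivatives, so the second factor also reduces to $\Ric$. An index of $\Ric$ which is traced or paired with a derivative produces $R$. This leaves only $|\nabla^{m-2}\Ric|^2$ and $|\nabla^{m-2}R|^2$.

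Thus the quadratic contractions span a space of dimension at most two modulo $\equiv$. By~\eqref{eqn:table}, $|\nabla^{m-3}Z|^2$ and $|\nabla^{m-2}J|^2$ form a basis, and the coefficients are as stated.
\end{proof}

Along the Ricci flow $\partial_tg=-2\Ric$ we have $\partial_t(L\dvol)=L'\dvol$, where
\[ L':=DL[-2\Ric]-RL \]
is an invariant of weight $-2k-2$.

\begin{lem}
\label{lem:Lprime}
If $L$ has weight $-2k$, $k\geq2$, then
\begin{align*}
 L'&\equiv-c(-\Delta)^kJ-2(n-2)^2a|\nabla^{k-2}Z|^2-b|\nabla^{k-1}J|^2,\\
 RL&\equiv2(n-1)c|\nabla^{k-1}J|^2 .
\end{align*}
\end{lem}

\begin{proof}
Since $\partial_tR=\Delta R+2|\Ric|^2$, we have $c(L')=-c$. At $g=g_0+\tau h$,
\[ \int_ML'\dvol_g=D\mS_g[-2\Ric_g]=\tau^2D^2\mS\bigl[h,-2D\Ric[h]\bigr]+O(\tau^3). \]
By~\eqref{eqn:abc} and~\eqref{eqn:lin}, this gives $a(L')=-2a$ and $b(L')=-2b$. Now apply Lemma~\ref{lem:normal}. The second formula follows from $RL\equiv2(n-1)cJ(-\Delta)^{k-1}J$.
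\end{proof}

\section{Total curvatures along the Ricci flow}
\label{sec:flow}

In this section we fix $k\geq2$ and $s\in\bR$, and set $m=k+1$. We consider a smooth Ricci flow on $M\times[0,\infty)$ such that
\begin{equation}
\label{eqn:decay}
 |\Rm|\leq\eps/t .
\end{equation}
Constants $C$, and those implicit in $O(\eps X)$ below, depend only on $n,k,s$ and the invariants under discussion. The number $\eps>0$ is small in terms of the same data. Norms and derivatives are taken with respect to $g(t)$, and all tensors are covariant.

We use the standard formulas (see~\cite{CK})
\begin{gather}
\label{eqn:evolRm}
 (\partial_t-\Delta)\nabla^j\Rm=\sum_{i=0}^j\nabla^i\Rm*\nabla^{j-i}\Rm,\\
\label{eqn:evolf}
 \partial_t\nabla^jf=\nabla^j\partial_tf+\sum_{i=1}^{j-1}\nabla^i\Rm*\nabla^{j-i}f,
\end{gather}
where $f$ is a function and $*$ denotes a universal combination of contractions. Shi's derivative estimates~\cite{Shi}, applied on $[t/2,t]$, give $|\nabla^j\Rm|\leq C_j\eps t^{-1-j/2}$.

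\begin{lem}
\label{lem:phi}
There is a $\varphi\in C^\infty(M\times[0,\infty))$ such that $\partial_t\varphi=-R$ and $|\nabla^j\varphi|\leq C_j\eps t^{-j/2}$ for all $j\geq1$.
\end{lem}

\begin{proof}
For $t\leq T$ set $\varphi_T=\int_t^TR\,dt'$. Suppose that the bounds hold for the derivatives of $\varphi_T$ of orders $1,\dots,j-1$. If $n\eps\leq\frac14$, then by~\eqref{eqn:evolf} the function $y=|\nabla^j\varphi_T|$ satisfies
\[ -\partial_ty\leq\frac j{4t}y+C_j\eps t^{-1-j/2},\qquad y(T)=0 . \]
Multiplying by $t^{j/4}$ and integrating gives the bound of order $j$, uniformly in $T$. After subtracting constants, a subsequence of $\varphi_T(\cdot,1)$ converges smoothly as $T\to\infty$. Since $\varphi_T(\cdot,t)-\varphi_T(\cdot,1)$ does not depend on $T$, we obtain $\varphi$ in the limit.
\end{proof}

Set $d\mu_t=e^{s\varphi}\dvol_{g(t)}$ and write $\iint f=\int_0^\infty\int_Mf\,d\mu_t\,dt$. Then
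\[ \partial_t\,d\mu_t=-(1+s)R\,d\mu_t, \]
so $\mu_t(M)=O(t^{1/2})$ as $t\to\infty$. Hence continuous functions on $M\times[0,\infty)$ which are $O(t^{-m})$ at infinity are integrable, and $\int f\,d\mu_t\to0$ if $f=O(t^{1-m})$. This justifies all integrations in $t$ below.

We say that $\nabla^j\varphi$, $j\geq1$, and $\nabla^{j-2}\Rm$, $j\geq2$, have \emph{order $j$}. Set $U_1=\nabla\varphi$. For $j\geq2$ set $U_j=(\nabla^j\varphi,\nabla^{j-2}\Rm)$ and $r_j=|\nabla^{j-2}\Rm|$. Define
\[ \Theta:=\max_{1\leq j\leq m}\bigl(|U_j|/\eps\bigr)^{1/j},\qquad X:=\iint r_m^2=\iint|\nabla^{k-1}\Rm|^2 . \]
Then
\begin{equation}
\label{eqn:Theta}
 |U_j|\leq\eps\Theta^j\quad(1\leq j\leq m),\qquad t\Theta^2\leq C .
\end{equation}
We need a version of Hardy's inequality in the time variable.

\begin{lem}
\label{lem:hardy}
Let $2\leq q\leq2m$. Let $T$ be a smooth time-dependent tensor, or pair of tensors, of rank at most $m+2$, with $|T|^q=O(t^{-m})$ at infinity. Then
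\[ \iint|T|^q\leq C\iint t^q|\partial_tT|^q . \]
\end{lem}

\begin{proof}
By~\eqref{eqn:decay},
\[ \frac d{dt}\Bigl(t\int_M|T|^qd\mu_t\Bigr)\geq(1-C\eps)\int_M|T|^qd\mu_t-qt\int_M|T|^{q-1}|\partial_tT|\,d\mu_t . \]
Integrate over $[0,\infty)$ and apply H\"older's inequality.
\end{proof}

The next estimate takes the place of the Gagliardo--Nirenberg inequalities for $g-g_0$. It involves no choice of coordinates.

\begin{prop}
\label{prop:key}
We have $\eps^2\iint\Theta^{2m}\leq CX$.
\end{prop}

\begin{proof}
Set $Y=\eps^2\iint\Theta^{2m}$ and
\[ Y_j=\eps^2\iint\bigl(|U_j|/\eps\bigr)^{2m/j}\quad(1\leq j\leq m),\qquad
 Y_j=\iint t^{j-m}r_j^2\quad(j=m+1,m+2). \]
All of these are finite, and $Y\leq Y_1+\dots+Y_m$.

First let $j\in\{m,m+1\}$ and $T=\nabla^{j-2}\Rm$. In~\eqref{eqn:evolRm}, the terms containing an undifferentiated $\Rm$ are bounded by $Cr_j/t$. In the other terms both factors have order at most $m$. Hence
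\[ |(\partial_t-\Delta)T|\leq Cr_j/t+C\eps^2\Theta^{j+2}. \]
Integration by parts gives $2\int\langle T,\Delta T\rangle d\mu_t\leq\int(-r_{j+1}^2+s^2|\nabla\varphi|^2r_j^2)\,d\mu_t$. Therefore
\[ \frac d{dt}\int_Mr_j^2\,d\mu_t+\int_Mr_{j+1}^2\,d\mu_t\leq C\int_M\bigl(t^{-1}r_j^2+\eps^4t\,\Theta^{2j+4}\bigr)d\mu_t . \]
Multiply by $t^{j+1-m}$, integrate, and use $t\Theta^2\leq C$. Taking $j=m$ and then $j=m+1$ yields
\begin{equation}
\label{eqn:top}
 Y_{m+1}+Y_{m+2}\leq C(X+\eps^2Y).
\end{equation}

Now let $1\leq j\leq m$ and $q=2m/j$. By~\eqref{eqn:evolRm} and~\eqref{eqn:evolf}, $\partial_tU_j$ consists of terms bounded by $Cr_{j+2}$ and of products of two factors of total order $j+2$. Both factors have order at most $m$, except in the term $\nabla^{m-1}\Rm*\nabla\varphi$, which occurs when $j=m$. Thus
\[ \frac{t|\partial_tU_j|}\eps\leq C\frac{t\,r_{j+2}}\eps+C\eps\Theta^j+C\delta_{jm}t^{1/2}r_{m+1}. \]
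The function $\sigma=t^{(j+2)/2}r_{j+2}/\eps$ is at most $C$, and $q':=\max\{2,\frac{2m}{j+2}\}\leq q$. Hence
\[ \eps^2\iint\Bigl(\frac{t\,r_{j+2}}\eps\Bigr)^q=\eps^2\iint t^{-m}\sigma^q\leq C\eps^2\iint t^{-m}\sigma^{q'}\leq CY_{j+2}. \]
Lemma~\ref{lem:hardy} now gives $Y_j\leq C(Y_{j+2}+Y_{m+1}+\eps^2Y)$. Starting from~\eqref{eqn:top}, downward induction on $j$ shows that $Y\leq C(X+\eps^2Y)$. For small $\eps$ the last term can be absorbed.
\end{proof}

\begin{lem}
\label{lem:cubic}
Let $I$ be a complete contraction of at least three factors $\nabla^j\varphi$ $(j\geq1)$ or $\nabla^j\Rm$ $(j\geq0)$, of total order $2m$. Then $\iint I=O(\eps X)$. The same holds for every invariant $I\equiv0$ of weight $-2m$.
\end{lem}

\begin{proof}
If all factors have order at most $m$, then $|I|\leq C\eps^3\Theta^{2m}$ and Proposition~\ref{prop:key} applies. Otherwise exactly one factor has order greater than $m$. Integrate by parts in $M$ to remove a derivative from it. The derivative falls on another factor or on $e^{s\varphi}$, so the total order is preserved and the number of factors does not decrease. Repeat until this factor has order $m$. The other factors then have total order $m$, and we are in the first case.

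For the last claim, note that $\int(\nabla^iV_i)\,d\mu_t=-s\int\langle V,\nabla\varphi\rangle\,d\mu_t$. The integrand on the right has at least three factors if $V$ is at least quadratic.
\end{proof}

Because of the weight, the linear term of Lemma~\ref{lem:normal} does not integrate to zero.

\begin{lem}
\label{lem:linear}
We have $\iint(-\Delta)^kJ=2(n-1)s\iint|\nabla^{k-1}J|^2+O(\eps X)$.
\end{lem}

\begin{proof}
Moving one Laplacian onto $e^{s\varphi}$ gives
\[ \iint(-\Delta)^kJ=s\iint\bigl(-\Delta\varphi-s|\nabla\varphi|^2\bigr)(-\Delta)^{k-1}J . \]
Integrate by parts $k-1$ more times. Commutators and derivatives of the weight each add a factor, so Lemma~\ref{lem:cubic} gives
\[ \iint(-\Delta)^kJ=s\iint\bigl\langle\nabla^{k-1}(R-\psi),\nabla^{k-1}J\bigr\rangle+O(\eps X),\qquad\psi:=\Delta\varphi+R . \]
Since $\partial_t\Delta\varphi=-\Delta R+2\langle\Ric,\nabla^2\varphi\rangle$, we have $\partial_t\psi=2\langle\Ric,\nabla^2\varphi+\Ric\rangle$. By~\eqref{eqn:evolf}, $\partial_t\nabla^{k-1}\psi$ is then a sum of products of two factors of total order $m+2$. Each factor has order at least two, hence at most $m$. Lemma~\ref{lem:hardy}, \eqref{eqn:Theta} and Proposition~\ref{prop:key} give
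\[ \iint|\nabla^{k-1}\psi|^2\leq C\eps^4\iint t^2\Theta^{2m+4}\leq C\eps^2X . \]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

Set
\[ X_Z=2(n-2)^2\iint|\nabla^{k-2}Z|^2,\qquad X_J=4(n-1)\iint|\nabla^{k-1}J|^2 . \]

\begin{thm}
\label{thm:identity}
We have $X=X_Z+X_J+O(\eps X)$, and $X=0$ only if $g(0)$ is flat. For every invariant $L$ of weight $-2k$,
\begin{equation}
\label{eqn:identity}
 \int_ML_{g(0)}\,d\mu_0=aX_Z+\Bigl(\frac b{4(n-1)}+sc\Bigr)X_J+O(\eps X).
\end{equation}
\end{thm}

\begin{proof}
The first claim follows from~\eqref{eqn:table} and Lemmas~\ref{lem:normal} and~\ref{lem:cubic}. If $X=0$, then $\Theta$ vanishes identically by Proposition~\ref{prop:key}, so $g(0)$ is flat. Finally, $L_{g(t)}=O(t^{1-m})$ and $\frac d{dt}\int L\,d\mu_t=\int(L'-sRL)\,d\mu_t$. Thus
\[ \int_ML\,d\mu_0=-\iint(L'-sRL). \]
Lemmas~\ref{lem:Lprime}, \ref{lem:cubic} and~\ref{lem:linear} turn this into~\eqref{eqn:identity}.
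\end{proof}

\section{Rigidity}
\label{sec:rigidity}

To apply Theorem~\ref{thm:identity} we need a flow satisfying~\eqref{eqn:decay}. For metrics $C^0$-close to $g_0$, such a flow is provided by Koch and Lamm~\cite[Theorem~4.3]{KL}. Chu and Lee~\cite{CL} treat bi-Lipschitz metrics with small gradient concentration. The following variant uses the Carleson norm of~\cite{KL,KT}, and we include its proof for completeness.

\begin{lem}
\label{lem:flow}
There are $\eps_0,C>0$, depending only on $n$ and $\Lambda$, such that if $g$ satisfies~\eqref{eqn:class} with $0<\eps\leq\eps_0$, then the Ricci flow starting at $g$ exists for all time and $|\Rm|\leq C\eps/t$.
\end{lem}

\begin{proof}
Let $\gamma(t)$ be the maximal Ricci--DeTurck flow with background $g_0$ and $\gamma(0)=g$. It differs from the Ricci flow by diffeomorphisms. Its lift to $\bR^n$ is periodic and satisfies
\[ \partial_t\gamma-\partial_i(\gamma^{ij}\partial_j\gamma)=N, \]
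where $N$ is quadratic in $\partial\gamma$ with coefficients smooth in $\gamma$; see~\cite{Shi}. Set
\[ \eta(T)=\sup_{t\leq T}\sqrt t\,\|\partial\gamma(t)\|_\infty+\sup_{x,r}\Bigl(r^{-n}\int_0^{\min\{r^2,T\}}\!\!\int_{B_r(x)}|\partial\gamma|^2\Bigr)^{1/2}. \]
This is continuous in $T$ and vanishes at $T=0$. Suppose that $\eta=\eta(T)\leq1$ and that $(2\Lambda)^{-1}g_0\leq\gamma\leq2\Lambda g_0$ on $[0,T]$. All times below lie in $[0,T]$.

The fundamental solution $E(x,t;y,t')$ of the scalar operator $\partial_t-\partial_i\gamma^{ij}\partial_j$ is a probability density in $y$. By Aronson's theorem~\cite{Aronson},
\[ E\leq C(t-t')^{-n/2}\exp\bigl(-|x-y|^2/C(t-t')\bigr). \]
Write $\gamma=v+z$, where $v=\int E(\cdot\,;y,0)g(y)\,dy$ and $z$ is the Duhamel integral of $N$. Then $\Lambda^{-1}g_0\leq v\leq\Lambda g_0$. Also $|z|\leq C\eta^2$. Indeed, for $t'\geq t/2$ we use $|N|\leq C\eta^2/t$, and for $t'\leq t/2$ we cover $\bR^n$ by balls of radius $\sqrt t$ and use the second term of $\eta$.

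Let $B$ be a ball of radius $r$. The mean of $|g-g_B|^2$ on $2^jB$ is at most $C(j+1)^2\eps^2$, and $|v-g_B|^2\leq\int E\,|g-g_B|^2dy$. The Gaussian bound therefore gives
\[ \int_{2B}|v(t)-g_B|^2\leq C\eps^2r^n\quad(t\leq r^2),\qquad
 \sup_{2B}|v(t)-g_B|\leq C\eps\quad(r^2/2\leq t\leq r^2). \]
Let $\chi$ be a cutoff supported in $2B$ and equal to one on $B$. Testing the equations for $v$ and $z$ with $\chi^2(v-g_B)$ and $\chi^2z$, respectively, yields
\[ r^{-n}\int_0^{\min\{r^2,T\}}\!\!\int_B\bigl(|\partial v|^2+|\partial z|^2\bigr)\leq C(\eps^2+\eta^4). \]

If $r^2\leq T$, then on $2B\times[r^2/2,r^2]$ we have $|\gamma-g_B|\leq C(\eps+\eta^2)$ and $r^2|\partial\gamma|^2\leq2\eta^2$. Rescale so that $r=1$. The De Giorgi--Nash theorem bounds a H\"older norm of $\gamma$ on a smaller cylinder. Apply the interior $W^{2,1}_p$ estimate with $p>n+2$, and then the Schauder estimate, to the equation in nondivergence form (see~\cite{LSU} for all three results). Scaling back, we obtain
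\begin{equation}
\label{eqn:deturck}
 \sqrt t\,|\partial\gamma|+t|\partial^2\gamma|\leq C(\eps+\eta^2).
\end{equation}

Altogether $\eta\leq C_0(\eps+\eta^2)$ and $|\gamma-v|\leq C\eta^2$. If $\eps_0$ is small, continuity in $T$ shows that $\eta\leq2C_0\eps$ and that the two-sided bound on $\gamma$ persists on the whole interval of existence. Then~\eqref{eqn:deturck} gives $|\Rm|\leq C\eps/t$, and so the flow exists for all time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eqn:hyp} we can choose $s$ such that $b':=\frac b{4(n-1)}+sc<0$, taking $s=0$ if $b<0$. Let $\kappa=\frac14\min\{-a,-b'\}$. Apply Theorem~\ref{thm:identity} to the flow from Lemma~\ref{lem:flow} and to the invariant $L+\kappa|\nabla^{k-2}\Rm|^2$. With $w=e^{s\varphi(\cdot,0)}$, it follows from~\eqref{eqn:table} that the left side of~\eqref{eqn:main} equals
\[ (a+2\kappa)X_Z+(b'+2\kappa)X_J+O(\eps X). \]
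For small $\eps$ this is at most $-\kappa X$, which is negative unless $g$ is flat.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sobolev}(1)]
If $lp\geq n$, then $W^{l,p}$ embeds in $W^{1,n}$. Moreover $[g]\leq C(M,g_0)\|g-g_0\|_{W^{1,n}}$. For balls of radius at most one this is the Poincar\'e inequality on the ball, and for larger balls it follows from the Poincar\'e inequality on a torus covering $M$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Theorem~\ref{thm:main} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is clear. Suppose that $a>0$. Choose a nonparallel TT tensor $h$, for instance the TT part of any tensor with nonzero linearized Cotton tensor. Consider the equation
\[ L\bigl(e^{2v}(g_0+\tau h)\bigr)=\lambda \]
for a constant $\lambda$ and a function $v$ of mean zero. At the origin its linearization in $(v,\lambda)$ is $c(-\Delta)^kv-\lambda$, which is an isomorphism of the corresponding H\"older spaces. Its derivative in $\tau$ is $DL[h]=0$. The implicit function theorem and elliptic regularity give smooth solutions with $v=O(\tau^2)$ in every $C^l$. The resulting metrics satisfy
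\[ \lambda\Vol(M)=\mS=\frac a2\tau^2\int_M|\nabla^kh|^2+O(\tau^3). \]
Hence $\lambda>0$ for small $\tau\neq0$, and (3) fails.
\end{proof}

\begin{remark}
\label{rk:degenerate}
For even $k\geq4$, both invariants $L_\pm=(-\Delta)^{k-1}J\pm|\Rm|^k$ have $(a,b,c)=(0,0,1)$. Integration shows that $L_-$ is rigid. The construction above gives nonflat metrics near $g_0$ on which $L_+$ is constant, hence positive. Thus $L_+$ is not rigid.
\end{remark}

\section{Schur-type results near flat metrics}
\label{sec:schur}

Since Theorem~\ref{thm:main} is not restricted to CVIs, we can apply it to the difference of the two sides of the almost Schur inequality. We use the identity $\operatorname{div}S_0=\frac{n-2k}{2n}dL$, valid for every CVI~\cite[Section~3]{CLY}.

\begin{proof}[Proof of Theorem~\ref{thm:schur}]
The invariant $I=L^2-\beta|S_0|^2$ has weight $-4k$. Both $L$ and $S$ vanish at a flat metric, so the second variation of $\int I\dvol$ there is
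\[ 2\int_M\bigl(DL[h]^2-\beta|DS_0[h]|^2\bigr). \]
If $h$ is TT and nonparallel, then $DL[h]=0$ and $\int\langle DS_0[h],h\rangle=-a(L)\int|\nabla^kh|^2\neq0$. Hence $a(I)<0$ when $\beta>0$.

If $h=2ug_0$, then orthogonal invariance gives $DS_0[h]=\nabla^2v-\frac1n(\Delta v)g_0$, where $v$ is a multiple of $\Delta^{k-1}u$. The divergence identity shows that $\Delta v=\frac{n-2k}{2(n-1)}DL[h]$. Therefore
\[ \int_M|DS_0[h]|^2=\frac{n-1}n\int_M(\Delta v)^2=\frac1{\beta_0}\int_MDL[h]^2, \]
and $b(I)=2c(L)^2(1-\beta/\beta_0)$. If $\beta>\beta_0$, then Theorem~\ref{thm:main} applies to $I$ with $w=1$. If $\beta<\beta_0$, then $\int I\dvol>0$ at $e^{2\tau u}g_0$ for nonconstant $u$ and small $\tau\neq0$.
\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{$Q$-curvatures}

The $Q$-curvature $Q_{2k}$ is a CVI with $c=1$; see~\cite[Section~8.1]{CLY}. Its second variation in TT directions at Einstein metrics was computed by Matsumoto~\cite{Matsumoto} for $n=2k$, and by Gong, Kim and Wei~\cite{GKW} for $n>2k$ and positive scalar curvature. We need only the sign of $a$, which we obtain by the flat version of the computation in~\cite{GKW}.

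\begin{proof}[Proof of Corollary~\ref{cor:Q}]
Let $g_+=r^{-2}(dr^2+g_r)$ be the formal Poincar\'e metric of $g$; see~\cite{FG}. Set $V=\frac12\log(\det g_r/\det g)$, $\theta=r\partial_r$ and $\nu=\frac n2-k$. By~\cite{FGQ,GZ}, $Q_{2k}$ is $(-1)^{k-1}2^{2k-1}k!(k-1)!$ times the coefficient of $r^{2k}\log r$ in the formal solution $y=O(r^2)$ of
\begin{equation}
\label{eqn:poisson}
 \theta(\theta-2k)y+(\theta V)(1+\nu y+\theta y)+r^2\Delta_{g_r}y=0 .
\end{equation}
For $\nu>0$, this equation says that $\Delta_{g_+}+\nu(n-\nu)$ annihilates $r^\nu(1+\nu y)$. For $\nu=0$, it says that $-\Delta_{g_+}(\log r+y)=n$.

On a flat torus take $g=g_0+\tau h$, where $h\neq0$ is TT and $\Delta h=-h$. By the tangential Einstein equations, the first variation of $g_r$ through order $r^{2k-2}$ is $f(r)h$, where $f''-\frac{n-1}rf'-f=0$. Thus $f=\sum f_jr^{2j}$ with $f_0=1$ and $f_j=\frac{f_{j-1}}{2j(2j-n)}$. In particular $(-1)^jf_j>0$ for $j<k$.

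The normal Einstein equation is $V''-r^{-1}V'+\frac14|g_r'|^2=0$. It shows that the coefficient $V_k$ of $r^{2k}$ in $V$ satisfies
\[ 4k(k-1)V_k=-\tau^2|h|^2\sum_{j=1}^{k-1}j(k-j)f_jf_{k-j}+O(\tau^3). \]
The sum has sign $(-1)^k$. The lower coefficients of $V$ are also $O(\tau^2)$, as $h$ is trace-free, and hence so are the coefficients of $y$ determined by~\eqref{eqn:poisson}. Averaging~\eqref{eqn:poisson} over the torus gives $\theta(\theta-2k)\overline y+\theta\overline V=O(\tau^3)$. The coefficient of $r^{2k}\log r$ in $\overline y$ is therefore $-\overline{V_k}+O(\tau^3)$. It follows that the coefficient of $\tau^2$ in $\int Q_{2k}\dvol$ is negative; that is, $a<0$.
\end{proof}

Recall that $Q_4=-\Delta J-2|P|^2+\frac n2J^2$ and $|W|^2=|\Rm|^2-4(n-2)|P|^2-4J^2$. For $n\geq4$, \eqref{eqn:table} gives
\begin{equation}
\label{eqn:omega}
 a\bigl(Q_4+\omega|W|^2\bigr)=\frac{\omega/\omega_0-1}{(n-2)^2},\qquad\omega_0:=\frac1{2(n-2)(n-3)} .
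\end{equation}
For example, if $\omega>\omega_0$, then the CVI $-Q_4-\omega|W|^2$ satisfies~\eqref{eqn:hyp} but not~\eqref{eqn:CLY}.

\subsection{Failure of rigidity below the critical exponent}

We first construct a compactly supported perturbation of the Euclidean metric $g_0$ with positive total $L$-curvature. We then spread the positivity over a flat manifold by a conformal change. The second step is in the spirit of Lohkamp's reduction of the positive mass theorem to a statement about tori~\cite{Lohkamp}.

\begin{lem}
\label{lem:seed}
Let $k\geq2$ and $n>2k$. There are a symmetric two-tensor $h$ supported in the unit ball of $\bR^n$, and pointwise conformal invariants $I^\tau$ of weight $-2k$, such that $L^\tau=Q_{2k}+I^\tau$ satisfies~\eqref{eqn:CLY} for all $\tau>0$. Moreover, with $g^\tau=g_0+\tau h$ and $\ell_\tau=L^\tau(g^\tau)$, as $\tau\to0^+$ we have $I^\tau(g^\tau)\to0$ smoothly and
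\begin{equation}
\label{eqn:seed}
 \|\ell_\tau\|_{C^{n+1}}^{-2}\int_{\bR^n}\ell_\tau\dvol_{g^\tau}\to+\infty .
\end{equation}
\end{lem}

\begin{proof}
Let $\lambda_3=\lambda_4=1$, $\lambda_5=-2$, and $\lambda_i=0$ otherwise. For a periodic function $f(x_1,x_2)$, the tensor $h_0=2f\sum\lambda_i\,dx_i^2$ is TT. Fix a nonzero, nonnegative $\chi\in C_c^\infty(\bR^n)$.

\emph{Case $k\geq3$.} Regard $W$ as an endomorphism of two-forms. Take $f=f(x_1)$ such that $(f'')^k$ has nonzero mean. The eigenvalues of $DW[h_0]$ are $f''/(n-2)$ times the numbers $-(n-3)\lambda_i$, $i\geq2$, and $\lambda_i+\lambda_j$, $2\leq i<j$. The sum of the $k$-th powers of these numbers is positive for even $k$. For odd $k$ it equals $(2-2^k)(n-5-(n-3)^k)\neq0$.

Hence $h=\chi(x/\rho)h_0$ satisfies $A:=\int\tr(DW[h]^k)\neq0$ for large $\rho$. After a dilation we may assume that $h$ is supported in the unit ball. Set $I^\tau=A^{-1}\tau^{1-k}\tr W^k$. This is at least cubic in curvature, so $L^\tau$ has the same numbers $a,b,c$ as $Q_{2k}$. Both $I^\tau(g^\tau)$ and $\ell_\tau$ are $O(\tau)$ in every $C^l$, while $\int\ell_\tau\dvol=\tau+O(\tau^2)$.

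\emph{Case $k=2$.} Let $\mS_*=\int(Q_4+\omega_0|W|^2)\dvol$. By~\eqref{eqn:omega}, its Hessian is $(n-4)\int DJ[h]^2$. Let $A(h)$ be the coefficient of $\tau^3$ in $\mS_*(g_0+\tau h)$. This is the integral of a cubic polynomial in $h$ and its derivatives. If $DJ[h]=0$, then $h$ lies in the kernel of the Hessian, so $A(h)$ can be computed along any curve tangent to $h$.

On the torus we compute $A(h_0)$ along the curve $\sum e^{2\tau\lambda_if}dx_i^2$, whose volume element is constant. Its Ricci tensor is $-6\tau^2df\otimes df$ on the $(x_1,x_2)$-plane and has eigenvalue $-\tau\lambda_i\Delta f$ in the direction $x_i$, $i\geq3$. Thus $|\Ric|^2$ and $R^2$ contain no $\tau^3$ term. On the other hand,
\[ |\Rm|^2=4\sum_i\bigl|\tau\lambda_i\nabla^2f+\tau^2\lambda_i^2df\otimes df\bigr|^2+O(\tau^4). \]
Hence $A(h_0)=-48\omega_0\int\nabla^2f(\nabla f,\nabla f)=24\omega_0\int|\nabla f|^2\Delta f$. For $f=\cos x_1+\cos x_2+\cos(x_1+x_2)$ the mean of $|\nabla f|^2\Delta f$ is $-1$, so $A(h_0)\neq0$.

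Now set $h'=\chi(x/\rho)\Delta^{-1}h_0$ and $h=\Delta h'+2DJ[h']g_0$. Then $h$ has compact support and $DJ[h]=0$. Also $h=\chi(x/\rho)h_0+O(\rho^{-1})$ in every $C^l$, so $A(h)\neq0$ for large $\rho$. After a dilation, and a change of sign if necessary, $h$ is supported in the unit ball and $A(h)>0$. Set $I^\tau=(1-\tau^2)\omega_0|W|^2$. Then $a(L^\tau)<0$ by~\eqref{eqn:omega}. Moreover $\ell_\tau=O(\tau^2)$ in every $C^l$, while $\int\ell_\tau\dvol=A(h)\tau^3+O(\tau^4)$.

In both cases $L^\tau$ is a CVI with $a<0<c$, so~\eqref{eqn:CLY} holds by Lemma~\ref{lem:abc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sobolev}(2)]
Fix $o\in M$. For small $r>0$, the ball $B_2(o)$ in $M_r=(M,r^{-2}g_0)$ is Euclidean, so we may regard $g^\tau$ as a metric on $M_r$. Let $P_{2k}$ be its GJMS operator and set $H=P_{2k}+\frac{n-2k}2I^\tau(g^\tau)$. This operator is self-adjoint with respect to $\dvol_{g^\tau}$. By conformal covariance,
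\begin{equation}
\label{eqn:covariance}
 Hu=\frac{n-2k}2\,u^{\frac{n+2k}{n-2k}}\,L^\tau\bigl(u^{\frac4{n-2k}}g^\tau\bigr)\qquad(u>0).
\end{equation}
Write $H=(-\Delta)^k+K$, where $\Delta$ is the flat Laplacian of $M_r$. The operator $K$ has order at most $2k$. Its coefficients are supported in $B_1(o)$, do not depend on $r$, and tend smoothly to zero with $\tau$. Also $K1=\frac{n-2k}2\ell_\tau$.

Let $G_r$ be the Green operator of $(-\Delta)^k$ on $M_r$, so that $(-\Delta)^kG_rf=f-\overline f$. Let $\mathcal B$ be the space of $C^{n,1/2}$ functions supported in $\overline{B_1(o)}$. The Green function of $(M,g_0)$ is smooth off the diagonal, and near the diagonal it differs from a multiple of $|x-y|^{2k-n}$ by a smooth function. Scaling and Schauder estimates therefore give, for $f\in\mathcal B$ and $0\leq j\leq n$,
\begin{equation}
\label{eqn:green}
 \|G_rf\|_{C^{n+2k,1/2}(B_2)}\leq C\|f\|_{\mathcal B},\qquad
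 |\nabla^jG_rf|\leq C\|f\|_{\mathcal B}\,(1+d_r)^{2k-n-j}.
\end{equation}
Here $d_r$ is the distance to $o$ in $M_r$, and $C$ is independent of $r$. The smooth part of the kernel contributes $O(r^{n-2k})$. Hence, once $r$ is small in terms of $(M,g_0)$, the first bound and the bound $\|G_rf\|_\infty\leq C\|f\|_{\mathcal B}$ hold with $C=C(n,k)$. The choice of $\tau$ below uses only these two bounds, so it does not depend on $M$.

For small $\tau$, the operator $KG_r$ has norm at most $\frac12$ on $\mathcal B$. Set $f=(1+KG_r)^{-1}K1$ and $u=1-G_rf$. Then $Hu=\overline f$ is constant, $u$ is smooth, and $\|u-1\|_\infty\leq C\|\ell_\tau\|_{C^{n+1}}$. By self-adjointness,
\[ \overline f\,\Vol_{g^\tau}(M)=\int_Mu\,H1\dvol_{g^\tau}\geq\frac{n-2k}2\int\ell_\tau\dvol_{g^\tau}-C\|\ell_\tau\|_{C^{n+1}}^2 . \]
By~\eqref{eqn:seed}, we can fix $\tau$ so small that $\overline f>0$ and $u>0$, and that the metric $g_r:=r^2u^{4/(n-2k)}g^\tau$ lies between $\frac12g_0$ and $2g_0$, for all small $r$. With $L=L^\tau$, equation~\eqref{eqn:covariance} gives $L_{g_r}>0$.

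Finally, let $d$ be the $g_0$-distance to $o$. By~\eqref{eqn:green}, with respect to $g_0$ we have
\[ |\nabla^j(g_r-g_0)|\leq Cr^{-j}(1+d/r)^{2k-n-j}\leq Cd^{-j}(1+d/r)^{2k-n}\qquad(0\leq j\leq n). \]
If $lp<n$, then $d^{-j}\in L^p$ for all $j\leq l$. Dominated convergence shows that $g_r\to g_0$ in $W^{l,p}$.
\end{proof}

\end{document}
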